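\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}\newcommand{\Q}{\mathcal Q}
\newcommand{\cH}{\mathcal H}\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Rea}{Re}\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Dimension Reduction of Generalized ASD Instantons\\ without a Charge Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galt and Ma described generalized anti-self-dual instantons over a Riemannian product on $SU(r)$-bundles of vanishing $\alpha$-charge. We extend this description to all compact structure groups and all stabilizers, under a weaker charge condition that is both necessary and sufficient. We then show that no condition on the bundle is needed for a very general $G_2$-structure on $T^3\times K3$ or on the product of a circle with a Calabi--Yau $3$-fold, or for a very general $\Spin(7)$-structure on $K3\times K3$. On $T^3\times K3$ we determine the structures for which this fails, up to a countable set for each metric. We show that the countable set cannot be discarded by constructing irreducible $G_2$-instantons that reduce in no direction of the torus.
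\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}

Instanton theory in higher dimensions was proposed by Donaldson--Thomas \cite{DT} and developed by Tian \cite{T} and Donaldson--Segal \cite{DS}. Few of its moduli spaces are known completely, and products are the natural place to look for them. Wang \cite{W} proved that on a bundle pulled back from $Z$, the $G_2$-instantons over $S^1\times Z$ come from Hermitian Yang--Mills connections on $Z$, with a similar result for $\Spin(7)$. Galt and Ma \cite{GM} treated products $Y\times X$ with $Y$ of any dimension. Their main theorem identifies the irreducible instantons on an $SU(r)$-bundle with twists of instantons on $X$, provided that a characteristic number, the $\alpha$-charge, vanishes. They also describe the abelian stratum for $SU(2)$, and they leave open the case of positive $\alpha$-charge.

In this paper we ask whether any condition on the bundle is needed. For three of the five families of examples in \cite{GM}, none is needed once the structure is very general. We then examine the special structures at which reduction fails.

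\subsection{Main Results}

All manifolds are closed, connected and oriented. An $(n-4)$-form $\theta$ on a Riemannian $n$-manifold $M$ defines a symmetric operator $\Q_\theta\xi=\star(\theta\wedge\xi)$ on $2$-forms. We call $\theta$ \emph{admissible} if it is parallel and $\Q_\theta\geq-1$. Let $G$ be a compact Lie group. A connection $A$ on a $G$-bundle $P$ is a \emph{$\theta$-instanton} if $(1+\Q_\theta)F_A=0$. Thus $0$-instantons are flat connections. By a Hermitian Yang--Mills (HYM) connection we mean one whose curvature is primitive of type $(1,1)$.

We fix an embedding $G\subseteq U(N)$ and give $\g$ the inner product $-\tr(ab)$. The class $\kappa(P)=[\tr(F_A\wedge F_A)]/8\pi^2$ is rational. For a closed $(n-4)$-form $\nu$, the \emph{$\nu$-charge} is
\[
\kappa_\nu(P)=\langle\kappa(P)\smile[\nu],[M]\rangle .
\]
We say that $P$ is $\nu$-null or $\nu$-positive according to its sign.

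Let $\widetilde\M_\theta(M,G)$ be the space of $\theta$-instantons with a frame at a basepoint, modulo gauge. It is a disjoint union over all isomorphism classes of $G$-bundles, with the $C^\infty$-topology on each piece. The moduli space is $\M_\theta(M,G)=\widetilde\M_\theta(M,G)/G$. A framed connection has a holonomy group, whose closure we denote by $H\subseteq G$, and its stabilizer is the centralizer of $H$. The connection is \emph{irreducible} if the stabilizer is the centre of $G$. The Zariski tangent space at an instanton $A$ is
\[
T_A=\{a\in\Omega^1(M,\g_P): d_A^*a=0,\ (1+\Q_\theta)d_Aa=0\}.
\]
For an $H$-invariant subspace $\mathfrak v\subseteq\g$, we write $T_A(\mathfrak v)$ for the elements of $T_A$ with values in the corresponding parallel sub-bundle.

Now let $M=Y\times X$ be a Riemannian product. An admissible form decomposes as
\begin{equation}\label{e1.1}
\theta=\vol_Y\wedge\beta+\mu+\gamma\wedge\vol_X .
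\end{equation}
Here $\beta$ and $\gamma$ are parallel forms of codimension $4$ on $X$ and $Y$, taken to be zero in dimension less than $4$, and the \emph{mixed part} $\mu$ collects the other bidegrees. The form $\alpha$ of \cite{GM} is $\mu+\gamma\wedge\vol_X$. Framed connections $A_Y$ on $Y$ and $A_X$ on $X$ whose groups $H_Y$ and $H_X$ commute have a \emph{product} $A_Y\boxtimes A_X$ on $M$, constructed in Section~\ref{s3}.

\begin{thm}\label{t1.1}
Let $\theta$ be admissible on $M=Y\times X$, and let $G$ be any compact Lie group.
\begin{enumerate}
\item[(a)] If $A$ is a $\theta$-instanton on $P$, then $\kappa_\mu(P)\geq0$. Equality holds if and only if $A$ is the product of a $\gamma$-instanton and a $\beta$-instanton. Every such product is a $\theta$-instanton.
\item[(b)] Restriction to the two factors is a $G$-equivariant homeomorphism from the part of $\widetilde\M_\theta(M,G)$ over $\mu$-null bundles onto
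\[
\{(A_Y,A_X)\in\widetilde\M_\gamma(Y,G)\times\widetilde\M_\beta(X,G): H_Y\text{ and }H_X\text{ commute}\}.
\]
\item[(c)] The stabilizer of $A=A_Y\boxtimes A_X$ is the intersection of the stabilizers of $A_Y$ and $A_X$. Restriction gives an isomorphism
\[
T_A\cong T_{A_Y}(\g^{H_X})\oplus T_{A_X}(\g^{H_Y}),
\]
where the superscripts denote fixed subspaces.
\end{enumerate}
\end{thm}

The $\alpha$-null case is the case in which $A_Y$ is flat (Remark~\ref{r4.1}). So Theorem~\ref{t1.1} covers $\alpha$-positive bundles whenever $Y$ has non-flat $\gamma$-instantons.

\begin{cor}\label{c1.2}
Consider $\theta$-instantons on $\mu$-null bundles.
\begin{enumerate}
\item[(a)] For $G=U(r)$, the irreducible ones are exactly the exterior tensor products of an irreducible $\gamma$-instanton of rank $r_1$ and an irreducible $\beta$-instanton of rank $r_2$, where $r_1r_2=r$.
\item[(b)] Suppose that the centre $Z(G)$ is finite. Those with $A_X$ irreducible form the space $H^1(Y;Z(G))\times\M^*_\beta(X,G)$, where $*$ denotes the irreducible locus, and $T_A\cong T_{A_X}$. If $\gamma=0$ and $\pi_1(Y)$ is abelian, these are all the irreducible ones.
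\end{enumerate}
\end{cor}

For $G=SU(r)$, part (b) is the main theorem of \cite{GM}, summed over all bundles. In general one must assume that $A_X$, and not only $A$, is irreducible. For example, let $Y$ be a surface of genus two, $X=\mathbb{CP}^2$ and $\theta$ the K\"ahler form. The trivial $SU(2)$-bundle has irreducible flat connections over $M$, but no irreducible instantons over $X$.

Next we remove the condition on the bundle. Let $K$ be a compact connected group of parallel isometries of $TM$ covering the identity of $M$. It carries $\theta$ to admissible forms $k\theta$ for the same metric. Write $\bar\theta=\int_Kk\theta\,dk$ for their average.

\begin{thm}\label{t1.3}
Let $\theta$ be admissible on $M$. There is a countable union $\mathcal E$ of proper closed real-analytic subsets of $K$ with the following property. For $k\notin\mathcal E$, for every compact $G$ and on every $G$-bundle, the $k\theta$-instantons are exactly the $\bar\theta$-instantons, with the same Zariski tangent spaces.

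In particular, suppose that $M=Y\times X$ and that $\bar\theta$ has no mixed part. Then for $k\notin\mathcal E$ the entire moduli space $\M_{k\theta}(M,G)$ is given by Theorem~\ref{t1.1} applied to $\bar\theta$. This holds in each case of Table~\ref{tab}.
\end{thm}

\begin{table}[h]\centering\small
\begin{tabular}{|c|c|c|c|}\hline
$Y\times X$ & $\theta$ & $K$ & all instantons, $k\notin\mathcal E$\\ \hline
$T^3\times\mathrm{HK}$ & $\vol_Y+\sum\eta_i\wedge\omega_i$ & $SO(3)$ & flat $\boxtimes$ ASD\\ \hline
$S^1\times\mathrm{CY}$ & $dt\wedge\omega+\Rea\Omega$ & $U(1)$ & flat $\boxtimes$ HYM\\ \hline
$\mathrm{HK}\times\mathrm{HK}$ & $\vol_Y+\vol_X-\sum\tau_i\wedge\omega_i$ & $Sp(1)$ & ASD $\boxtimes$ ASD\\ \hline
$T^m\times X$, $m\geq5$ & any admissible form & $SO(m)$ & flat $\boxtimes$ $\beta$-instanton\\ \hline
\end{tabular}
\caption{Very general structures. HK is a hyperk\"ahler $4$-manifold, CY is a Calabi--Yau $3$-fold, and the tori are flat.}\label{tab}
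\end{table}

The set $\mathcal E$ is meagre and has measure zero. In the second row it is countable. In the first two rows, the hypothesis of \cite{GM} therefore holds automatically on every bundle that carries an instanton.

One would like to have $\mathcal E=\varnothing$. This is false, and on $M=T^3\times X$ with $X$ a hyperk\"ahler $K3$ surface we can say almost exactly where it fails. Let $\mathcal F$ be the space of constant oriented coframes $\eta$ on $T^3=\R^3/\Z^3$. We orient the hyperk\"ahler triple so that
\[
\varphi_\eta=\eta_1\wedge\eta_2\wedge\eta_3+\textstyle\sum_i\eta_i\wedge\omega_i
\]
is a $G_2$-structure inducing the product metric and orientation. The coframes that induce a given flat metric $g$ form an orbit $\mathcal F_g\cong SO(3)$.

For a unit vector $e\in\R^3$ put $\omega_e=\sum\eta_i(e)\omega_i$. We call $e$ \emph{rational} if it is tangent to a circle subgroup $S^1_e\subseteq T^3$. In that case $Z_e=(T^3/S^1_e)\times X$ is K\"ahler, with K\"ahler form $\iota_e\varphi_\eta$. We call $e$ \emph{resonant} for $\eta$ if it is rational and some class in $H^2(X;\Z)$ has self-dual part equal to a non-zero multiple of $\omega_e$.

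\begin{thm}\label{t1.4}
For every flat metric $g$ on $T^3$ there is a countable set $S_g\subseteq\mathcal F_g$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $\eta\in\mathcal F_g\setminus S_g$. Every $\varphi_\eta$-instanton $A$ on an $\alpha$-positive bundle satisfies $\iota_eF_A=0$ for some resonant $e$. It is the product of a flat connection on $S^1_e$ and a HYM connection on $Z_e$.
\item[(b)] If $\eta$ has a resonant vector, then some $\alpha$-positive $SU(2)$-bundle carries a $\varphi_\eta$-instanton. Such $\eta$ form a dense countable union of circles in $\mathcal F_g$.
\item[(c)] For $g$ in an open dense set, some $\eta\in S_g$ admits an irreducible $SU(3)$-instanton $A$ with $\iota_wF_A\neq0$ for all non-zero $w\in\R^3$.
\end{enumerate}
\end{thm}

Thus, for each metric and all but countably many $\eta$, every $G_2$-instanton over $T^3\times K3$ comes from dimension four or from complex dimension three. We do not determine exactly which points of $S_g$ carry instantons as in (c), nor their moduli spaces. In Section~\ref{s6} we show that in the two remaining families of \cite{GM} there are products on which $\alpha$-positive instantons exist for every choice of product structure.

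Comparing two energy identities on one bundle is a known device. Lewis \cite{L} used it for $\Spin(7)$-instantons on Calabi--Yau $4$-folds, and Mu\~noz \cite{M} used it to rotate complex structures on tori. It also underlies \cite{GM}, and the treatment of hyperholomorphic bundles by Verbitsky \cite{V} and Madnick--Windes \cite{MW}. Theorem~\ref{t1.3} is modelled on Verbitsky's observation that stable bundles are hyperholomorphic for a generic complex structure in a twistor family. Proposition~\ref{p3.1} extends the integrability theorem of \cite{GM}, which also assumes $F^{2,0}_A=0$. The use of translations to obstruct $G_2$-instantons, which enters Theorem~\ref{t1.4}(c), appears in the work of S\'a Earp \cite{S}.

\section{Charges and Instantons}\label{s2}

For admissible $\theta$ put $q_\theta(\xi)=\int_M\langle(1+\Q_\theta)\xi,\xi\rangle\vol$. This is non-negative, and it vanishes exactly when $(1+\Q_\theta)\xi=0$. Since $\langle\Q_\theta\xi,\xi'\rangle\vol=\theta\wedge\langle\xi\wedge\xi'\rangle$, every connection $A$ on $P$ satisfies
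\begin{equation}\label{e2.1}
\|F_A\|^2=8\pi^2\kappa_\theta(P)+q_\theta(F_A).
\end{equation}

\begin{lem}\label{l2.1}
Let $\theta$ and $\theta'$ be admissible, and let $A$ be a $\theta$-instanton on $P$. Then $\kappa_{\theta'}(P)\leq\kappa_\theta(P)$, with equality if and only if $A$ is a $\theta'$-instanton. In that case $\theta$ and $\theta'$ have the same instantons on $P$, with the same Zariski tangent spaces.
\end{lem}

\begin{proof}
By \eqref{e2.1}, $q_{\theta'}(F_B)-q_\theta(F_B)=8\pi^2(\kappa_\theta(P)-\kappa_{\theta'}(P))$ for every connection $B$ on $P$. This gives everything but the last assertion. If $A$ is an instanton for both forms, then $q_\theta(F_{A+ta})=t^2q_\theta(d_Aa)+O(t^3)$, and likewise for $\theta'$. Hence $q_\theta(d_Aa)=q_{\theta'}(d_Aa)$ for all $a$.
\end{proof}

\begin{lem}\label{l2.2}
The average $\bar\theta$ is admissible, and a $\bar\theta$-instanton is a $k\theta$-instanton for every $k\in K$. If $\kappa_{k\theta}(P)$ is independent of $k$, then $\bar\theta$ and all the $k\theta$ have the same instantons on $P$, with the same Zariski tangent spaces.
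\end{lem}

\begin{proof}
We have $\Q_{k\theta}=k\Q_\theta k^{-1}\geq-1$ and $q_{\bar\theta}=\int_Kq_{k\theta}\,dk$, which gives the first statement. Under the last hypothesis $\kappa_{\bar\theta}(P)=\kappa_{k\theta}(P)$, so Lemma~\ref{l2.1} applies.
\end{proof}

\section{Curvature and Products}\label{s3}

No metric is used in this section. Fix a basepoint $(y_0,x_0)\in Y\times X$, and bigrade forms by their degrees along $Y$ and $X$.

Let $A_Y$ be a framed connection on $Y$. Cover $Y$ by finitely many closed coordinate balls $U_i$ whose interiors still cover, with $U_0$ centred at $y_0$. Choose a path from $y_0$ to each centre, the constant path for $U_0$. Trivialize over $U_i$ by transporting the frame along this path and then along rays. The transition functions $g_{ii'}$ are holonomies of loops, so they take values in $H_Y$. The connection forms $a_i$ are derivatives of such holonomies, so they take values in the Lie algebra of $H_Y$. In the same way a framed connection $A_X$ gives data $V_j$, $h_{jj'}$, $b_j$.

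Suppose that $H_Y$ and $H_X$ commute. Then the functions $g_{ii'}h_{jj'}$ form a cocycle on the cover $\{U_i\times V_j\}$, and the forms $a_i+b_j$ define a connection on the resulting bundle. We frame it by the chart $U_0\times V_0$ and call it $A_Y\boxtimes A_X$. It restricts to $A_Y$ and $A_X$ on the slices through the basepoint. Since $[a_i\wedge b_j]=0$, its curvature in these charts is
\begin{equation}\label{e3.1}
F_{A_Y\boxtimes A_X}=F_{a_i}+F_{b_j}.
\end{equation}

\begin{prop}\label{p3.1}
Restriction is a $G$-equivariant homeomorphism from the space of framed connections on $Y\times X$ with $F^{1,1}=0$, modulo gauge, onto the space of pairs $(A_Y,A_X)$ with commuting holonomy groups. Its inverse is $\boxtimes$.
\end{prop}

\begin{proof}
\emph{Step 1 (Bijectivity).} Suppose that $F^{1,1}_A=0$, and let $p$ and $q$ be based loops in $Y$ and $X$. The pull-back of $A$ by $p\times q:[0,1]^2\to Y\times X$ is flat. Hence the holonomy along the diagonal of the square equals the holonomy along either pair of consecutive sides:
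\[
\mathrm{hol}_A(p,q)=\mathrm{hol}_{A_Y}(p)\,\mathrm{hol}_{A_X}(q)=\mathrm{hol}_{A_X}(q)\,\mathrm{hol}_{A_Y}(p).
\]
So $H_Y$ and $H_X$ commute. Every based loop in $Y\times X$ has the form $(p,q)$, and a framed connection is determined up to isomorphism by its holonomy on based loops. Thus restriction is injective. It is surjective by \eqref{e3.1}.

\emph{Step 2 (Continuity).} Restriction is clearly continuous and equivariant. All the spaces are first countable, and convergent sequences of gauge classes have convergent representatives. If a sequence of commuting pairs converges, then so do the local data above, in $C^\infty$. The products therefore have convergent connection forms and convergent cocycles $f^{(l)}_{ab}\to f_{ab}$, where $a,b$ index the product charts.

Let $\{\chi_c\}$ be a subordinate partition of unity, and let $\mathrm{pr}$ be the nearest-point projection onto $G$ from a neighbourhood in the space of $N\times N$ matrices. It commutes with left and right multiplication by $G$. For large $l$ put
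\[
u_a^{(l)}=\mathrm{pr}\Big(\sum_c\chi_cf^{(l)}_{ac}f_{ca}\Big).
\]
Then $u_a^{(l)}=f^{(l)}_{ab}u_b^{(l)}f_{ba}$ and $u_a^{(l)}\to1$ in $C^\infty$. So the $u^{(l)}$ are bundle isomorphisms, and the framed connections pulled back by them converge.
\end{proof}

\section{Dimension Reduction of Moduli Spaces}\label{s4}

\subsection{Bundles of Vanishing Mixed Charge}

\begin{proof}[Proof of Theorem~\ref{t1.1}]
Put $\theta_0=\vol_Y\wedge\beta+\gamma\wedge\vol_X$. Counting degrees gives
\[
\Q_{\theta_0}=\Q_\gamma\oplus0\oplus\Q_\beta\quad\text{on}\quad\Lambda^{2,0}\oplus\Lambda^{1,1}\oplus\Lambda^{0,2},
\]
and shows that $\Q_\gamma$ and $\Q_\beta$ are the first and last diagonal blocks of $\Q_\theta$. Hence $\beta$, $\gamma$ and $\theta_0$ are admissible. Moreover, the quadratic form of the non-negative operator $1+\Q_\theta$ vanishes on $\ker(1+\Q_\gamma)$ and on $\ker(1+\Q_\beta)$. So it annihilates both spaces, and every $\theta_0$-instanton is a $\theta$-instanton.

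By Proposition~\ref{p3.1} and \eqref{e3.1}, the $\theta_0$-instantons are exactly the products of a $\gamma$-instanton and a $\beta$-instanton. Since $\kappa_\mu=\kappa_\theta-\kappa_{\theta_0}$, Lemma~\ref{l2.1} now gives (a), and Proposition~\ref{p3.1} gives (b). The holonomy of $A$ is generated by the holonomies of $A_Y$ and $A_X$, which gives the stabilizer.

By Lemma~\ref{l2.1} we may compute $T_A$ with $\theta_0$. Write $a=a'+a''$ and $d_A=d'+d''$ for the components along $Y$ and $X$. The equations for $T_A$ are
\[
d''a'+d'a''=0,\qquad d'^*a'+d''^*a''=0,\qquad (1+\Q_\gamma)d'a'=0,\qquad(1+\Q_\beta)d''a''=0.
\]
Since $F^{1,1}_A=0$ and the metric is a product, covariant derivatives along $Y$ commute with those along $X$. Integrating by parts twice gives $\langle d''a',d'a''\rangle=-\langle d'^*a',d''^*a''\rangle$. Therefore
\begin{equation}\label{e4.1}
\begin{split}
\|d''a'+d'a''\|^2+{}&\|d'^*a'+d''^*a''\|^2\\
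&=\|d''a'\|^2+\|d'a''\|^2+\|d'^*a'\|^2+\|d''^*a''\|^2 .
\end{split}
\end{equation}
So the first two equations hold exactly when all four terms on the right vanish, and the system decouples.

The equation $d''a'=0$ says that $a'$ is parallel along $X$. In the charts of Section~\ref{s3}, this means that $a'$ is a form on $Y$ with values in $\g^{H_X}$. The remaining equations for $a'$ then define $T_{A_Y}(\g^{H_X})$. The same argument applies to $a''$.
\end{proof}

\begin{rem}\label{r4.1}
\upshape Apply Lemma~\ref{l2.1} with $\theta'=\vol_Y\wedge\beta$. If $A$ is a $\theta$-instanton on $P$, then $\kappa_\alpha(P)\geq0$, with equality if and only if $A$ is the product of a flat connection and a $\beta$-instanton. In that case $F_A$ has type $(0,2)$. So the K\"unneth components of $\kappa(P)$ of positive degree along $Y$ vanish.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c1.2}]
(a) By Schur's lemma, $A$ is irreducible exactly when $\mathbb C^r$ is an irreducible representation of $H_Y\times H_X$. Such representations are the tensor products of irreducible representations of the two factors.

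(b) If $A_X$ is irreducible, then $H_Y\subseteq Z(G)$. So $A_Y$ is a flat connection given by an element of the finite set $\mathrm{Hom}(\pi_1Y,Z(G))$, and every element occurs. Also $\g^{H_X}=0$ and $\g^{H_Y}=\g$, so $T_A\cong T_{A_X}$.

If $\gamma=0$ and $\pi_1(Y)$ is abelian, then $H_Y$ is abelian and hence stabilizes $A$. For irreducible $A$ this forces $H_Y\subseteq Z(G)$. Then $A$ and $A_X$ have the same stabilizer.
\end{proof}

\subsection{Arbitrary Bundles}

\begin{proof}[Proof of Theorem~\ref{t1.3}]
For $c\in H^4(M;\mathbb Q)$ put $f_c(k)=\langle c\smile[k\theta],[M]\rangle$. This is a matrix coefficient of the finite-dimensional representation of $K$ on parallel forms, so it is real-analytic. Let $\mathcal E$ be the union, over the countably many $c$ for which $f_c$ is not constant, of the sets on which $f_c$ attains its maximum.

Suppose that $P$ carries a $k\theta$-instanton. By Lemma~\ref{l2.1}, $k$ maximizes $f_{\kappa(P)}$. If $k\notin\mathcal E$, this function must be constant, and Lemma~\ref{l2.2} gives the conclusion. If $P$ carries no $k\theta$-instanton, then it carries no $\bar\theta$-instanton, by the same lemma.

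It remains to compute the averages in Table~\ref{tab}. In the first and last rows $K=SO(m)$ acts on $TY$, and it has no invariant forms of degree strictly between $0$ and $m$. In the first row this gives $\bar\theta=\vol_Y$. In the last row every component of $\theta$ has degree at least $m-4>0$ along $Y$, so $\bar\theta=\vol_Y\wedge\beta$. In the second row $K$ is generated by the complex structure. It fixes $\omega$ and rotates the phase of $\Omega$, so $\bar\theta=dt\wedge\omega$. In the third row $K$ is generated by the complex structures of $X$. It rotates the $\omega_i$, so $\bar\theta=\vol_Y+\vol_X$.
\end{proof}

\section{$G_2$-Instantons over $T^3\times K3$}\label{s5}

We keep the notation of Theorem~\ref{t1.4} and write $\psi_\eta=\star\varphi_\eta$. A unit vector $e$ determines a Calabi--Yau structure $(\omega_Z,\Omega)$ on $e^\perp\subseteq TM$, with $\omega_Z=\iota_e\vol_{T^3}+\omega_e$ and
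\begin{equation}\label{e5.1}
\varphi_\eta=e^\flat\wedge\omega_Z+\Rea\Omega,\qquad\psi_\eta=\tfrac12\omega_Z^2-e^\flat\wedge\Ima\Omega .
\end{equation}
The average of $\varphi_\eta$ over the rotations of $\R^3$ about $e$ is $\varphi^e=e^\flat\wedge\omega_Z$. A connection is a $\varphi^e$-instanton exactly when $\iota_eF=0$ and $F$ is primitive of type $(1,1)$ on $e^\perp$.

For a bundle $P$ define the matrix $C=C(\eta)$ by
\[
C_{ij}=\langle\kappa(P)\smile[\eta_j\wedge\omega_i],[M]\rangle .
\]
Then $\kappa_\alpha(P)=\tr C$. The function $f(R)=\kappa_{\varphi_{R\eta}}(P)$ on $SO(3)$ is a constant plus $\sum R_{ij}C_{ij}$. So the identity is a critical point of $f$ exactly when $C$ is symmetric. In that case, for the rotation $R$ by the angle $t$ about a unit vector $v$,
\begin{equation}\label{e5.2}
f(R)=f(1)-(1-\cos t)(\tr C-v^TCv).
\end{equation}
We also note that for any connection $A$ on $P$ and any non-zero $w\in\R^3$,
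\begin{equation}\label{e5.3}
\iota_wF_A=0\ \Longrightarrow\ \langle\kappa(P)\smile[u\wedge s],[M]\rangle=0
\end{equation}
for all constant $1$-forms $u$ with $u(w)=0$ and all closed $2$-forms $s$ on $X$. Indeed, the integrand is a top form annihilated by $\iota_w$.

\subsection{Resonant Directions}

Let $S_g$ be the set of $\eta\in\mathcal F_g$ such that, for some $c\in H^4(M;\mathbb Q)$, the function $\eta'\mapsto\langle c\smile[\varphi_{\eta'}],[M]\rangle$ on $\mathcal F_g$ attains its maximum at $\eta$ and nowhere else. This set is countable.

\begin{proof}[Proof of Theorem~\ref{t1.4}(a)]
By Lemma~\ref{l2.1} the identity maximizes $f$, so $C$ is symmetric. Since $\eta\notin S_g$, there is a second maximum. By \eqref{e5.2}, $f$ is then constant on the rotations about some axis $v$. Let $e$ be the vector with $\eta_i(e)=v_i$. By Lemma~\ref{l2.2}, $A$ is a $\varphi^e$-instanton.

Define a linear map $\Xi:H^1(T^3;\R)\to H^2(X;\R)$ by
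\[
\langle\Xi u\smile s,[X]\rangle=\langle\kappa(P)\smile u\smile s,[M]\rangle .
\]
It is defined over $\mathbb Q$, and it is non-zero because $\tr C>0$. By \eqref{e5.3} its kernel is the plane $\{u(e)=0\}$. So this plane is rational, and hence so is $e$. Moreover $\Xi u=u(e)c$, where $c$ is a real multiple of an integral class. Now $C_{ij}=v_j\langle c\smile[\omega_i],[X]\rangle$ is symmetric and non-zero. This forces $c^+$ to be a non-zero multiple of $\omega_e$, so $e$ is resonant.

Finally, choose a splitting of Lie groups $T^3\cong S^1_e\times(T^3/S^1_e)$, which need not be isometric. Since $\iota_eF_A=0$, Proposition~\ref{p3.1} expresses $A$ as a product over $S^1_e\times Z_e$. The second factor is HYM by \eqref{e3.1}.
\end{proof}

For part (b) we use the standard construction of stable extensions near a wall. We also use the theorem of Uhlenbeck--Yau \cite{UY}: a polystable bundle of degree zero on a compact K\"ahler manifold admits a HYM connection.

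\begin{lem}\label{l5.1}
Let $Z=Z_1\times Z_2$ be a product of compact K\"ahler manifolds, and let $\Lambda_i$ be holomorphic line bundles on $Z_i$ with $\deg\Lambda_1<0<\deg\Lambda_2$. Suppose that $H^1(Z_1,\Lambda_1^a)\neq0$ and $H^0(Z_2,\Lambda_2^b)\neq0$ for all large $a$ and $b$. Then $Z$ carries a HYM $SU(2)$-connection for which $c_2$ has a non-zero K\"unneth component in $H^2(Z_1;\R)\otimes H^2(Z_2;\R)$.
\end{lem}

\begin{proof}
By Lelong's lower bound for volumes, all non-zero effective divisors on $Z$ have degree at least some $\delta>0$. The bundle $L=\Lambda_1^a\boxtimes\Lambda_2^b$ has degree $bd_2-ad_1$ with $d_1,d_2>0$. So we can choose large $a$ and $b$ with $-\delta<\deg L\leq0$.

If $\deg L=0$, take $E=L\oplus L^{-1}$. Otherwise use $H^1(Z,L^2)\neq0$ to choose a non-split extension $0\to L\to E\to L^{-1}\to0$. A line bundle with a non-zero map to $E$ either maps into $L$, or is $L^{-1}(-D)$ for an effective divisor $D$. In the second case $D\neq0$, because the extension does not split. In both cases its degree is negative, so $E$ is stable.

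Thus $E$ is polystable with trivial determinant. The relevant component of $c_2(E)=-c_1(L)^2$ is $-2ab\,c_1(\Lambda_1)\otimes c_1(\Lambda_2)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.4}(b)]
Let $e$ be resonant, with integral class $c$. Then $c$ has type $(1,1)$ for the complex structure of $\omega_e$. So $\pm c=c_1(\Lambda)$ for a holomorphic line bundle $\Lambda$ of positive degree.

If $c^2\geq0$, then Riemann--Roch and Serre duality give $H^0(X,\Lambda^b)\neq0$. We apply Lemma~\ref{l5.1} with $\Lambda_2=\Lambda$ and with $\Lambda_1$ negative on the elliptic curve $T^3/S^1_e$. If $c^2<0$, then Riemann--Roch gives $H^1(X,\Lambda^{-a})\neq0$ for large $a$. We apply the lemma with $\Lambda_1=\Lambda^{-1}$ and with $\Lambda_2$ positive on the elliptic curve.

In both cases the HYM connection on $Z_e$ pulls back to a $\varphi^e$-instanton. It is a $\varphi_\eta$-instanton by Lemma~\ref{l2.2}, and its bundle is $\alpha$-positive by Remark~\ref{r4.1}.

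For a rational unit vector $e$ and a class $c$ with $c^+\neq0$, the condition $\omega_e\parallel c^+$ defines two circles in $\mathcal F_g$. Rational directions are dense, so these circles have dense union even for a single $c$.
\end{proof}

\subsection{Instantons without Reduction}

We deform a sum of three line bundles, whose differences descend along three different circles, by a Kuranishi-type reduction.

The $2$-forms $\hat\eta_1=\eta_2\wedge\eta_3$, $\hat\eta_2=\eta_3\wedge\eta_1$, $\hat\eta_3=\eta_1\wedge\eta_2$ identify $\mathcal F$ with an open subset of a $9$-dimensional vector space. We always use these coordinates. The form $\psi_\eta=\vol_X+\sum\hat\eta_i\wedge\omega_i$ is affine in them, and the instanton equation is $\psi_\eta\wedge F_A=0$. A harmonic $2$-form on $M$ is $\xi=\sigma+c$, with $\sigma$ constant on $T^3$ and $c$ harmonic on $X$. If $c^+=\sum c^i\omega_i$, then
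\begin{equation}\label{e5.4}
\psi_\eta\wedge\xi=\Big(\sigma+2\sum_ic^i\hat\eta_i\Big)\wedge\vol_X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1.4}(c)]
Let $O\subseteq\mathcal F$ be open and non-empty. It suffices to find a non-empty open set of metrics, each induced by some $\eta\in O$ that admits an instanton as in (c).

\medskip\noindent\emph{Step 1 (A reducible instanton).}
Pick $\eta\in O$. For $j=1,2$ choose rational harmonic forms $\xi_j=\sigma_j+c_j$ close to $\omega_j-2\hat\eta_j$, and put $\xi_3=-\xi_1-\xi_2$. By \eqref{e5.4}, a small change of $\hat\eta_1$ and $\hat\eta_2$ gives $\eta^0\in O$ with $\psi_0\wedge\xi_j=0$ for all $j$, where $\psi_0=\psi_{\eta^0}$. From now on all metric notions refer to $\eta^0$. After multiplying by a common positive integer, we may assume that $[\xi_j]\in3H^2(M;\Z)$.

Write $c_j^+=t_j\omega_{e_j}$ with $t_j>0$ and $|e_j|=1$. By \eqref{e5.4}, $\sigma_j=-2t_j\iota_{e_j}\vol_{T^3}$. So the $e_j$ are rational. They are pairwise non-parallel and span a plane. Since $c_j^-$ is uniformly small compared with $c_j^+$, the form $c_j$ is a positive $(1,1)$-form for the complex structure of $\omega_{e_j}$.

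Choose line bundles $L_1,L_2,L_3$ with trivial product such that
\[
N_1=L_2L_3^{-1},\qquad N_2=L_3L_1^{-1},\qquad N_3=L_1L_2^{-1}
\]
have first Chern classes $[\xi_j]$. Let $P$ be the $SU(3)$-bundle $\bigoplus L_j$, and let $A_0$ be a diagonal connection with harmonic curvature $F_0$. It is a $\varphi_{\eta^0}$-instanton, its stabilizer is the diagonal torus, and $\g_P=\mathfrak t\oplus N_1\oplus N_2\oplus N_3$.

Let $\cH_0$ be the $6$-dimensional space of constant $\mathfrak t$-valued $1$-forms on $T^3$. Taking root components identifies it with the triples $(a_1,a_2,a_3)$ of constant real $1$-forms with sum zero. The functionals $x_j=a_j(e_j)$ are linearly independent, since the $e_j$ are not parallel.

Because $\iota_{e_j}\xi_j=0$, the holonomy of $N_j$ around the circles tangent to $e_j$ is constant. By adding an element of $\cH_0$ to $A_0$, we make all three of these holonomies trivial. Then $N_j$ descends to a HYM line bundle on $Z_{e_j}$. It is the product of a negative line bundle on the elliptic curve and a positive line bundle on $X$. The K\"unneth formula, Kodaira vanishing, Riemann--Roch and Serre duality give
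\begin{equation}\label{e5.5}
H^1(Z_{e_j},N_j)\neq0,\qquad H^1(Z_{e_j},N_j^{-1})=0 .
\end{equation}

\medskip\noindent\emph{Step 2 (Infinitesimal deformations).}
Let $V_j\neq0$ be the space of pull-backs of harmonic $N_j$-valued $(0,1)$-forms on $Z_{e_j}$. We claim that
\[
\cH:=T_{A_0}=\cH_0\oplus V_1\oplus V_2\oplus V_3 .
\]
A real $1$-form $a$ with $\psi_0\wedge da=0$ has $\|da\|^2=-\int\varphi_{\eta^0}\wedge da\wedge da=0$. As $b_1(X)=0$, the $\mathfrak t$-part of $\cH$ is $\cH_0$.

Let $b\in\cH$ take values in $N_j$. The connection on the $SO(3)$-bundle $\R\oplus N_j$ is an instanton for both $\varphi_{\eta^0}$ and $\varphi^{e_j}$. By Lemma~\ref{l2.1}, $\iota_{e_j}d_{A_0}b=0$ and $d_{A_0}b$ is primitive of type $(1,1)$ on $e_j^\perp$. The identity \eqref{e4.1} uses only a parallel splitting of $TM$ with vanishing mixed curvature, so it applies to $\R e_j\oplus e_j^\perp$. It shows that $b(e_j)$ is a parallel section of $N_j$, hence zero, and that $b$ is parallel along $e_j$.

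So $b$ descends to $Z_{e_j}$. There the equations for $b$ read
\[
\bar\partial b^{(0,1)}=0,\qquad\partial b^{(1,0)}=0,\qquad\Lambda_{\omega_Z}d_{A_0}b=0,\qquad d_{A_0}^*b=0,
\]
where the superscripts denote complex types. By the K\"ahler identities these hold exactly when $b^{(0,1)}$ and the conjugate of $b^{(1,0)}$ are $\bar\partial$-harmonic. The claim now follows from \eqref{e5.5}.

Write elements of $\cH$ as $h=a+b_1+b_2+b_3$, and consider the cubic form
\[
W_3(h)=\tfrac16\int_M\psi_0\wedge\langle[h\wedge h]\wedge h\rangle .
\]
Since $\mathfrak t$ is abelian and preserves each $N_j$, the terms involving $a$ are non-zero constant multiples of $\int\psi_0\wedge a_j\wedge ib_j\wedge\bar b_j$. Use \eqref{e5.1} with $e=e_j$. The form $ib_j\wedge\bar b_j$ is semi-definite of type $(1,1)$, and its product with $\Ima\Omega$ vanishes. Hence
\begin{equation}\label{e5.6}
W_3(h)=\sum_j\nu_jx_j\|b_j\|^2+p(b_1,b_2,b_3)
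\end{equation}
for constants $\nu_j\neq0$ and a real cubic polynomial $p$.

\medskip\noindent\emph{Step 3 (The wall).}
Let $\mathcal T=\{\iota_wF_0:w\in\R^3\}\subseteq\cH_0$. The $\sigma_j$ have distinct kernels $\R e_j$. So $\dim\mathcal T=3$, and $\mathcal T$ is the common kernel of $x_1,x_2,x_3$.

Define $\ell_\eta(h)=\int\psi_\eta\wedge\langle F_0\wedge h\rangle$. This functional vanishes on each $V_j$. By \eqref{e5.4} and the independence of $c_1^+$ and $c_2^+$, the map $\eta\mapsto\ell_\eta\in\cH_0^*$ is an affine submersion, and it vanishes at $\eta^0$. Therefore
\[
\mathcal W=\{\eta:\ell_\eta|_{\mathcal T}=0\}
\]
is affine of dimension $6$. On $\mathcal W$ we can write $\ell_\eta=-\sum\nu_jr_j(\eta)x_j$, where $r:\mathcal W\to\R^3$ is an affine submersion with $r(\eta^0)=0$.

For every connection $A$ on $P$, contracting the zero $8$-form $\psi_\eta\wedge\langle F_A\wedge F_A\rangle$ with $w$ gives
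\begin{equation}\label{e5.7}
\int_M\psi_\eta\wedge\langle F_A\wedge\iota_wF_A\rangle=4\pi^2\langle\kappa(P)\smile[\iota_w\psi_\eta],[M]\rangle=\ell_\eta(\iota_wF_0).
\end{equation}
The second equality is the case $A=A_0$ of the first. For $w$ dual to $\eta_1$ we have $\iota_w\psi_\eta=\eta_2\wedge\omega_3-\eta_3\wedge\omega_2$, and similarly for the other two directions. So $\mathcal W$ is the set on which $C(\eta)$ is symmetric, that is, the set of critical points of $\kappa_{\varphi_\eta}(P)$ along the $SO(3)$-orbits.

Since $\kappa(P)=-\frac16\sum[\xi_j]^2$, the matrix $C(\eta^0)$ is a positive multiple of
\[
\Big(\sum_jt_j^2\,\eta^0_i(e_j)\,\eta^0_k(e_j)\Big)_{ik}.
\]
It is positive semi-definite of rank $2$. By \eqref{e5.2}, the critical point $\eta^0$ is non-degenerate on its orbit. Hence $\mathcal W$ is transverse to the orbit, and near $\eta^0$ it projects diffeomorphically onto an open set of flat metrics.

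\medskip\noindent\emph{Step 4 (Reduction to finite dimensions).}
Let $\cH'=\cH\cap\mathcal T^\perp$, with coordinates $(x,b)$. Let $\mathcal U$ be the orthogonal complement of $\cH$ in $\ker d_{A_0}^*$, so that
\[
\Omega^1(M,\g_P)=\mathrm{im}\,d_{A_0}\oplus\mathcal T\oplus\cH'\oplus\mathcal U .
\]
For $a\in\Omega^1(M,\g_P)$ put
\[
\mathrm{cs}_\eta(a)=\int_M\psi_\eta\wedge\big\langle(F_0+\tfrac12d_{A_0}a+\tfrac16[a\wedge a])\wedge a\big\rangle .
\]
Its $L^2$-gradient is $\Gamma_\eta(a)=\star(\psi_\eta\wedge F_{A_0+a})$. The linearization at $(\eta^0,0)$ is $D=\star(\psi_0\wedge d_{A_0}\,\cdot\,)$. The operator $(\phi,a)\mapsto(d_{A_0}^*a,\,d_{A_0}\phi+Da)$ is elliptic and self-adjoint; see \cite{DS}. Hence $D$ is an isomorphism from the $L^2_6$-completion of $\mathcal U$ to its $L^2_5$-completion.

By the implicit function theorem, for $\eta$ near $\eta^0$ and small $h\in\cH'$ there is a unique small $u(\eta,h)\in\mathcal U$ such that $\Gamma_\eta(h+u)\perp\mathcal U$. It depends smoothly on $(\eta,h)$. With $\tau=|\hat\eta-\hat\eta^0|$, it satisfies $u=O(\tau+|h|^2)$.

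Put $W(\eta,h)=\mathrm{cs}_\eta(h+u)$. Then $\partial_hW$ is the $\cH'$-component of $\Gamma_\eta(h+u)$. Since the image of $D$ is orthogonal to $\cH$,
\begin{equation}\label{e5.8}
\partial_hW=\ell_\eta+dW_3(h)+O(\tau^2+\tau|h|+|h|^3).
\end{equation}

We claim that if $\eta\in\mathcal W$ is near $\eta^0$ and $h$ is a small critical point of $W(\eta,\cdot)$, then $A=A_0+a$ with $a=h+u$ is a $\varphi_\eta$-instanton. Indeed, $\Gamma=\Gamma_\eta(a)$ is orthogonal to $\cH'\oplus\mathcal U$. So
\[
\Gamma=d_{A_0}\phi+\iota_wF_0,\qquad\|\phi\|+|w|\leq c\|\Gamma\|,
\]
for some $\phi\perp\ker d_{A_0}$, some $w\in\R^3$ and a uniform constant $c$. The Bianchi identity gives $\Gamma\perp d_A\phi$, and \eqref{e5.7} gives $\Gamma\perp\iota_wF_A$. Therefore
\[
\|\Gamma\|^2=-\langle\Gamma,[a,\phi]+\iota_w(F_A-F_0)\rangle\leq c'\|a\|_{C^1}\|\Gamma\|^2 .
\]
As $a$ is small in $L^2_6\subseteq C^1$, we get $\Gamma=0$. Since $d_{A_0}^*a=0$, elliptic regularity shows that $A$ is smooth.

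\medskip\noindent\emph{Step 5 (A critical point).}
Choose a closed ball $B$ in the tangent space of $\mathcal W$ on which the linear parts $\dot r_j$ of all three $r_j$ are positive. For $s\in B$ let $\eta(\epsilon,s)\in\mathcal W$ have coordinates $\hat\eta^0+\epsilon^2s$. By \eqref{e5.6} and \eqref{e5.8}, the function
\[
\epsilon^{-3}\big(W(\eta(\epsilon,s),\epsilon h)-W(\eta(\epsilon,s),0)\big)
\]
extends smoothly to $\epsilon=0$, for $h$ in any given bounded set. Its value at $\epsilon=0$ is
\[
\sum_j\nu_jx_j\big(\|b_j\|^2-\dot r_j(s)\big)+p(b).
\]
Write $b_j=\sqrt{\rho_j}\,\hat b_j$, with $\rho_j>0$ and $\hat b_j$ in the unit sphere of $V_j$. For fixed $(s,\hat b)$, this limit has exactly one critical point in the variables $(x,\rho)$, and there $\rho_j=\dot r_j(s)$. The Hessian has the invertible block form
\[
\begin{pmatrix}0&\mathrm{diag}(\nu_j)\\ \mathrm{diag}(\nu_j)&*\end{pmatrix}.
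\]
The set of pairs $(s,\hat b)$ is compact. So for all small $\epsilon$ these critical points persist, smoothly in $(s,\hat b)$. Substituting them gives a smooth function of $\hat b$ on a product of three spheres. At a maximum of this function we obtain a critical point of $W(\eta(\epsilon,s),\cdot)$ with all three $b_j$ non-zero. By Step 4 it gives an instanton $A$.

\medskip\noindent\emph{Step 6 (Conclusion).}
By the slice theorem \cite[\S4.2]{DK}, the stabilizer of $A$ lies in that of $A_0$, the diagonal torus. It fixes the non-zero components of $a$ in $V_1$, $V_2$ and $V_3$, so all three roots are trivial on it. Hence $A$ is irreducible.

For small $\epsilon$, the matrix $C(\eta(\epsilon,s))$ has positive trace and rank at least $2$. If $\iota_wF_A=0$ for some $w\neq0$, then \eqref{e5.3} would force its rank to be at most $1$. So there is no such $w$, and part (a) shows that $\eta(\epsilon,s)\in S_g$.

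Finally, fix a small $\epsilon>0$ and let $s$ range over the interior of $B$. The coframes $\eta(\epsilon,s)$ fill an open subset of $\mathcal W\cap O$. By Step 3 they induce an open set of metrics.
\end{proof}

\section{More Examples}\label{s6}

The two families of \cite{GM} that are missing from Table~\ref{tab} are K\"ahler products, and products of a circle with a $G_2$-manifold. Theorem~\ref{t1.1} applies to both. However, the condition on the bundle cannot in general be removed by choosing the structure generically.

\begin{prop}\label{p6.1}
In each of the following cases, some $\alpha$-positive $SU(2)$-bundle over $Y\times X$ carries an instanton.
\begin{enumerate}
\item[(a)] $Y$ is a compact Riemann surface and $X$ is a projective manifold of dimension at least $2$, with arbitrary K\"ahler metrics.
\item[(b)] $Y=S^1$ and $X=S^1\times Z$, with the $\Spin(7)$-structure $\Phi=dt\wedge\varphi+\psi$. Here the circles have arbitrary lengths, and $\varphi=ds\wedge\omega+\Rea\Omega$ for an arbitrary Calabi--Yau structure on a projective $3$-fold $Z$.
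\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemma~\ref{l5.1} with $\Lambda_1$ negative on $Y$ and $\Lambda_2$ ample on $X$. For (b), note that
\[
\Phi=\tfrac12(dt\wedge ds+\omega)^2+\Rea\big((dt+i\,ds)\wedge\Omega\big).
\]
Its average over the phases of $\Omega$ is the first term. By Lemma~\ref{l2.2}, HYM connections on $T^2\times Z$ are therefore $\Phi$-instantons, and we apply Lemma~\ref{l5.1} as in (a). In both cases $c_2$ has a non-zero K\"unneth component of positive degree along $Y$. So the bundle is $\alpha$-positive by Remark~\ref{r4.1}.
\end{proof}

\end{document}
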